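\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A short proof of the bounds on booksize and triangular edges in Nosal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with $m$ edges, no isolated vertices and spectral radius $\rho(G)\geq\sqrt m$, and suppose that $G$ is not complete bipartite. Zhao, You, Zeng and Zhang [arXiv:2607.15071] proved that some edge of $G$ lies in at least $\frac{\rho(G)}{3}$ triangles, and that at least $\rho(G)$ edges of $G$ lie in triangles. They used two separate arguments, the second of which is a long case analysis.

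We derive both statements from the stronger inequality $\rho(G)\leq 2b_1+b_2$, where $b_1\geq b_2$ are the two largest numbers of triangles on an edge of $G$. The proof has no cases. It uses one elementary estimate twice, first for a single edge and then summed over all edges.
\end{abstract}

\section{Introduction}

Spectral extremal graph theory asks which subgraphs are forced by a large spectral radius $\rho(G)$. For graphs with a given number $m$ of edges, the first answer is due to Nosal \cite{Nosal}: if $\rho(G)>\sqrt m$, then $G$ has a triangle. Such graphs are called \textit{Nosal graphs} in \cite{LLZ}. Complete bipartite graphs satisfy $\rho(G)=\sqrt m$, so the threshold cannot be lowered. Above it, the number $k_3(G)$ of triangles is large. Bollob\'as and Nikiforov \cite{BN07} obtained $k_3(G)\geq\frac13\rho(G)(\rho^2(G)-m)$, and Ning and Zhai \cite{NZ} obtained $k_3(G)\geq\lfloor\frac{\sqrt m-1}{2}\rfloor$ for Nosal graphs.

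Two further parameters describe how the triangles are placed. The \textit{booksize} $bk(G)$ is the largest number of triangles on one edge, and $\tau(G)$ is the number of \textit{triangular} edges, meaning edges that lie in at least one triangle. Confirming a conjecture of Zhai, Lin and Shu \cite{ZLS}, Nikiforov \cite{Nik} showed that the booksize of a Nosal graph tends to infinity with $m$. Li, Liu and Zhang \cite{LLZ} found the correct order by proving $bk(G)>\frac1{24}\sqrt m$, and they asked about the constant.

\begin{problem}{\rm(\cite{LLZ})}\label{p1}
Is $bk(G)\geq\frac13\sqrt m$ for all Nosal graphs $G$ with $m$ edges?
\end{problem}

The constant $\frac1{24}$ was raised to $\frac19$ by Zhai, Li and Lou \cite{ZLL} and to $\frac14$ by Chen, Li and Tang \cite{CLT}. The analogous question for triangular edges comes from Li, Feng and Peng \cite{LFP}.

\begin{conjecture}{\rm(\cite{LFP})}\label{c1}
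Apart from complete bipartite graphs with isolated vertices possibly added, every graph $G$ with $m\geq1$ edges and $\rho(G)\geq\sqrt m$ has $\tau(G)\geq\sqrt m$.
\end{conjecture}

Zhao, You, Zeng and Zhang \cite{ZYZZ} settled Problem \ref{p1} and Conjecture \ref{c1}, with $\rho(G)$ in place of $\sqrt m$ in the conclusions.

\begin{theorem}{\rm(\cite{ZYZZ})}\label{t0}
Suppose that $G$ has $m$ edges and no isolated vertices, that $\rho(G)\geq\sqrt m$, and that $G$ is not complete bipartite. Then $bk(G)\geq\frac{\rho(G)}{3}$ and $\tau(G)\geq\rho(G)$.
\end{theorem}

Their proof of the first bound is a double count weighted by the Perron vector. Li, Liu and Ning \cite{LLN} recast it in a vertex-local form, improved the bound to $bk(G)\geq\rho(G)-\frac{2m}{3\rho(G)}$, and traced the unweighted count back to \cite{KN,BN05}. The proof of the second bound in \cite{ZYZZ}, which is the only one we know of, is much longer. It decomposes $G$ around a vertex of largest Perron weight and treats three cases. The last case requires a structural description of the triangular edges, a family of comparison vectors and the Neumann series of a matrix. We show that none of this is needed.

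\subsection{Main results}

For each edge of $G$, count the triangles containing it, and list these $m$ numbers, with repetitions, as $b_1\geq b_2\geq\cdots\geq b_m$. Thus $b_1=bk(G)$. We prove the following inequality.

\begin{theorem}\label{t1}
Under the hypotheses of Theorem \ref{t0}, we have
\[
\rho(G)\leq 2b_1+b_2,
\]
and the inequality is strict if $\rho(G)>\sqrt m$.
\end{theorem}

The quantity $2b_1+b_2$ is at most $3\,bk(G)$, and a direct count shows that it is also at most $\tau(G)$. Hence Theorem \ref{t1} contains the whole of Theorem \ref{t0}. It also gives the strict inequality $\tau(G)>\rho(G)$ for Nosal graphs, and the bound of Ning and Zhai (Corollary \ref{co1}). The only outside result we use is the Perron--Frobenius theorem.

\subsection{Notation}

Graphs are finite, simple and have at least one vertex. We write $V$ and $E$ for the vertex set and the edge set of $G$, $N(v)$ for the neighborhood of $v$, and $\rho$ for $\rho(G)$. For an edge $e=uv$, put $C_e=N(u)\cap N(v)$ and $c_e=|C_e|$, so that $e$ lies in exactly $c_e$ triangles. For a vector $\mathbf{x}=(x_v)_{v\in V}$ and a set $X\subseteq V$, put $x(X)=\sum_{v\in X}x_v$.

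\subsection{Organization}

Section \ref{sec-pre} sets up the weights and proves two known facts about them. Theorem \ref{t1} is proved in Section \ref{sec-t1}, and Theorem \ref{t0} is deduced from it in Section \ref{sec-t0}. Section \ref{sec-con} discusses sharpness and states a problem.

\section{Preliminaries}\label{sec-pre}

Until the end of Section \ref{sec-t0}, the graph $G$ satisfies the hypotheses of Theorem \ref{t0}. It need not be connected. By the Perron--Frobenius theorem (see \cite{HJ}), the spectral radius of a non-negative square matrix is an eigenvalue with a non-negative eigenvector. So we may fix $\mathbf{x}\geq\mathbf{0}$ such that
\begin{equation}\label{e0}
x(V)=1\qquad\text{and}\qquad x(N(v))=\rho x_v\quad\text{for all }v\in V.
\end{equation}
As in \cite{ZYZZ}, we give each edge $e=uv$ the two weights
\[
t_e=x(C_e)\qquad\text{and}\qquad z_e=x\bigl(V\setminus(N(u)\cup N(v))\bigr).
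\]
Let $S=\sum_{e\in E}t_e$ and $Z=\sum_{e\in E}z_e$. The next two lemmas are essentially Lemmas 3.1 and 3.2 of \cite{ZYZZ}; see also \cite{LLN}. We prove them to keep the paper self-contained.

\begin{lemma}\label{l1}
$S-Z=\rho^2-m$. In particular, $Z\leq S$.
\end{lemma}

\begin{proof}
For $e=uv$, inclusion--exclusion and \eqref{e0} give $\rho(x_u+x_v)=1-z_e+t_e$. Sum this over all edges, and note that $\sum_{uv\in E}(x_u+x_v)=\sum_{v\in V}x(N(v))=\rho$.
\end{proof}

\begin{lemma}\label{l2}
$S>0$. In particular, $G$ has a triangle, and so $b_1\geq b_2\geq1$.
\end{lemma}

\begin{proof}
Suppose that $S=0$. Then $t_e=z_e=0$ for all $e\in E$ by Lemma \ref{l1}. Hence, whenever $x_y>0$, every edge has exactly one end in $N(y)$. As there is such a vertex $y$ and no vertex is isolated, $G$ is connected and bipartite. By \eqref{e0}, a neighbor of a vertex of positive weight has positive weight, so $x_y>0$ for all $y\in V$. Thus every neighborhood $N(y)$ is a full side of the unique bipartition of $G$. This makes $G$ complete bipartite, a contradiction.
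\end{proof}

\section{The proof of Theorem \ref{t1}}\label{sec-t1}

The proof rests on the following estimate.

\begin{lemma}\label{l3}
Every edge $e=uv$ satisfies
\begin{equation}\label{e1}
\rho\,t_e\leq c_ez_e+\sum_{w\in C_e}(t_{uw}+t_{vw}).
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in C_e$. A neighbor of $w$ is adjacent to $u$, or to $v$, or to neither. Hence $\rho x_w=x(N(w))\leq t_{uw}+t_{vw}+z_e$. Now sum over $w\in C_e$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Assume that $\rho\geq2b_1+b_2$. We must show that $\rho=2b_1+b_2$ and $\rho^2=m$. Fix an edge $f=uv$ with $c_f=b_1$.

First apply \eqref{e1} to $f$ alone. The edges $uw$ and $vw$ with $w\in C_f$ are pairwise distinct and differ from $f$, and $z_f\leq Z\leq S$. Therefore $\rho t_f\leq b_1S+(S-t_f)$. Since $\rho\geq2b_1+1$, we get
\begin{equation}\label{e2}
t_f\leq\frac{b_1+1}{\rho+1}\,S\leq\frac S2.
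\end{equation}

Next sum \eqref{e1} over all edges. For each edge $g$, the term $t_g$ occurs $2c_g$ times on the right, once for each of the two other edges of each triangle containing $g$. Using $c_e\leq b_2$ for $e\neq f$, and then \eqref{e2}, we obtain
\begin{align}
\rho S&\leq\sum_{e\in E}c_ez_e+2\sum_{e\in E}c_et_e\label{e3}\\
&\leq b_1Z+2b_2S+2(b_1-b_2)t_f\nonumber\\
&\leq b_1Z+(b_1+b_2)S.\label{e4}
\end{align}
By Lemma \ref{l1}, this says that
\[
(\rho-2b_1-b_2)S+b_1(\rho^2-m)\leq0.
\]
Both summands are non-negative, so both are zero. As $S>0$ and $b_1>0$, it follows that $\rho=2b_1+b_2$ and $\rho^2=m$.
\end{proof}

\begin{remark}
Replacing every $c_e$ in \eqref{e3} by $b_1$ gives $\rho S\leq b_1(Z+2S)\leq3b_1S$. This is the inequality behind the booksize bound in \cite{ZYZZ,LLN}, reached here a little more directly. What we add is the use of \eqref{e1} before summing. It shows that the edge $f$ carries at most half of $S$, which lets us replace one of the three copies of $b_1$ by $b_2$. This is exactly the saving needed for triangular edges.
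\end{remark}

\section{The proof of Theorem \ref{t0}}\label{sec-t0}

\begin{proof}[\textbf{Proof of Theorem \ref{t0}}]
Clearly $2b_1+b_2\leq3\,bk(G)$. By Theorem \ref{t1}, it remains to check that $2b_1+b_2\leq\tau(G)$.

Take distinct edges $f=uv$ and $g$ with $c_f=b_1$ and $c_g=b_2$, and recall that $b_2\geq1$. The triangles on $f$ contain $2b_1+1$ edges. Let $w$ be an end of $g$ outside $\{u,v\}$. The triangles on $g$ contain $b_2+1$ edges at $w$, and among these only $wu$ and $wv$ can have been counted already. Hence $\tau(G)\geq(2b_1+1)+(b_2-1)=2b_1+b_2$.
\end{proof}

The same argument yields the following corollary, whose first part contains the bound of Ning and Zhai \cite{NZ}.

\begin{corollary}\label{co1}
Under the hypotheses of Theorem \ref{t0}, we have $k_3(G)\geq\frac{\rho(G)-1}{2}$. Moreover, every Nosal graph $G$ has $bk(G)>\frac{\rho(G)}{3}$ and $\tau(G)>\rho(G)$.
\end{corollary}

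\begin{proof}
Two distinct edges lie together in at most one triangle, so $k_3(G)\geq b_1+b_2-1$. Since $b_2\geq1$, this gives $2k_3(G)+1\geq2b_1+b_2\geq\rho$. A Nosal graph satisfies the hypotheses of Theorem \ref{t0} once its isolated vertices are deleted, so the second part follows from the strict inequality in Theorem \ref{t1}.
\end{proof}

\section{Further work}\label{sec-con}

Theorem \ref{t1} is sharp for both extreme values of $b_2$. The examples are the usual ones for Conjecture \ref{c1} and Problem \ref{p1}; compare \cite{CLT}. Let $k\geq1$.

For $b_2=1$, add one edge to the larger side of $K_{4k+4,k}$. Give weight $\frac12$ to the ends of this edge, weight $\frac{k}{2k+1}$ to the other vertices of that side, and weight $1$ to the vertices of the smaller side. This is a positive eigenvector with eigenvalue $2k+1$. Hence $\rho=\sqrt m=2k+1=\tau$, while $b_1=k$ and $b_2=1$.

For $b_2=b_1$, replace each vertex of the triangular prism by an independent set of size $k$, and each edge by a complete bipartite graph. The result is $3k$-regular on $6k$ vertices, so $\rho=\sqrt m=3k$, while $b_1=b_2=k$.

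On the other hand, equality in Theorem \ref{t1} is impossible when $1<b_2<b_1$. Indeed, $\rho\geq2b_1+2$ would make the second inequality in \eqref{e2} strict, and then \eqref{e4} would be strict as well. This leaves the following question.

\begin{problem}
For given integers $1<b_2<b_1$, how large can $\rho(G)$ be if $G$ satisfies the hypotheses of Theorem \ref{t0}?
\end{problem}

\end{document}
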